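\documentclass[pra,twocolumn,floatfix,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=magenta]{hyperref}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\dya}[1]{\ket{#1}\!\bra{#1}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\IC}{\mathcal{I}}
\newcommand{\NC}{\mathcal{N}}
\newcommand{\VC}{\mathcal{V}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\id}{\openone}
\newcommand{\eps}{\varepsilon}
\newcommand{\poly}{\operatorname{poly}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\begin{document}
\title{A Multicopy Lower Bound for Nearly Optimal Estimation\\ of Quantum Fisher Information}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a lower bound on the quantum Fisher information (QFI) of a unitary family that is the mean of one explicit observable on $2n$ copies of the probe state. For every state and every $m$, it lies within $O(m^2/n+t_m)$ of the QFI, where $t_m$ is the weight outside the $m$ largest eigenvalues. The observable does not depend on $m$, and measuring it requires neither diagonalization nor a spectral gap. For a generator of unit norm, it estimates the QFI of a rank-$r$ state to error $\eps$ with $O(r^2/\eps+1/\eps^2)$ copies in any dimension, using polynomially many gates. We show that this number of copies is optimal up to a factor $\log^4 r$, and up to a constant when $\eps\le 1/r^2$. The outcome also yields a lower confidence bound on the QFI that needs no assumption on the state.
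\end{abstract}
\maketitle

\section{Introduction}

The precision of a quantum sensor is limited by the quantum Fisher information (QFI) of its probe~\cite{BC94}, and a large QFI witnesses entanglement~\cite{PS09}. For a unitary family $\rho_\theta=e^{-\ii\theta G}\rho\,e^{\ii\theta G}$ with known generator $G$, the QFI does not depend on $\theta$ and equals
\begin{equation}
I(\rho)=\Tr[\rho J^2]\,,
\end{equation}
where the symmetric logarithmic derivative (SLD) $J$ solves
\begin{equation}\label{eq:sld}
\tfrac12(J\rho+\rho J)=\ii[\rho,G]\,.
\end{equation}
We assume $\|G\|\le1$ throughout. For a general generator, all errors below are multiplied by $\|G\|^2$.

Since $J$ depends on the unknown state, the QFI is not the mean of any observable, and much work has gone into measurable lower bounds. Sone, Cerezo, Beckey, and Coles~\cite{Sone21} introduced the truncated QFI (TQFI), which is built from the $m$ leading eigenvectors of $\rho$ and can be computed provided that a variational diagonalization succeeds~\cite{Beckey22}. It was followed by the sub-QFI~\cite{Cerezo21}, by a converging hierarchy of polynomial bounds~\cite{Rath21,Vitale23}, and by the tighter Krylov bounds~\cite{ZT25}. The Krylov bounds converge at a rate controlled by the condition number of $\rho$, and are exact by order $r(r+1)/2$ for rank $r$~\cite{WZ26}. These statements concern exact values of the bounds. They do not count the copies needed to reach a given error in the QFI.

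Other approaches have costs of their own. The protocol of Ref.~\cite{Liu24} needs a purification of the probe, and the cost of the algorithm in Ref.~\cite{QGT26} is set by conditioning parameters. Tomography~\cite{Haah17} combined with the continuity of the QFI~\cite{Aug16} reaches error $\eps$ with about $rd/\eps^2$ copies in dimension $d$. The fidelity of rank-$r$ states can now be estimated with $O(r^2/\eps^2)$ copies (see Refs.~\cite{Wang26,LJ26} and references therein). However, a finite difference with step $\delta$ needs the fidelity to accuracy $\eps\delta^2$, which raises this to $O(r^2/(\eps^2\delta^4))$. The copy complexities of entropy, spectrum, and trace distance estimation were recently settled~\cite{Wang26,CGW26a,CGW26b}. To our knowledge, that of the QFI has remained open.

Here we determine it up to logarithmic factors. We let $n$ copies of $\rho$ act as a program that supplies an approximate SLD to a further copy, and call the resulting bound the programmed QFI (PQFI). Our main result is that a single measurement on $2n$ copies returns a number $\widehat I$ with
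\begin{equation}\label{eq:main}
-\frac{C}{\sqrt n}\le I(\rho)-\widehat I\le C\min_{m\ge1}\Big(\frac{m^2}{n}+t_m\Big)+\frac{C}{\sqrt n}
\end{equation}
with probability at least $0.9$, for every state. Here $C$ is a universal constant and $t_m$ is the weight of $\rho$ outside its $m$ largest eigenvalues. Thus $O(r^2/\eps+1/\eps^2)$ copies suffice for rank $r$. We show that $\Omega(r^2/(\eps\log^4r)+1/\eps^2)$ are necessary.

Several ingredients are known. The variational formula for the QFI appears in Ref.~\cite{Mac13}, and swaps with fresh copies stand in for $\rho$ in density matrix exponentiation~\cite{LMR14}. Our concentration estimate is a relative of the $\chi^2$ bound for empirical Young diagrams~\cite{OW17}. The converse is a reduction from a theorem of Wang~\cite{Wang26}; see also Ref.~\cite{FOW26}. The construction of the bound and the analysis of its bias and fluctuations are what we add.

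Section~\ref{sec:background} recalls the TQFI and the operator that will replace $\rho$. Section~\ref{sec:pqfi} defines the PQFI and states the results, and Sec.~\ref{sec:conclusion} concludes. The proofs are in the Appendices.

\section{Theoretical background}\label{sec:background}

Write $\rho=\sum_{i=1}^d\lambda_i\dya{i}$ with $\lambda_1\ge\dots\ge\lambda_d\ge0$, and let $G_{ij}=\bra iG\ket j$ and $t_m=\sum_{i>m}\lambda_i$. For $x,y\ge0$ put
\begin{equation}
\varphi(x,y)=\frac{x-y}{x+y}\,,\qquad\varphi(0,0)=0\,.
\end{equation}
For an operator $A\ge0$ with spectral projectors $P_x$, define
\begin{equation}
\Lambda_A(Y)=\sum_{x,y}\varphi(x,y)P_xYP_y\,.
\end{equation}
This map is unchanged when $A$ is rescaled. The operator $J=2\ii\Lambda_\rho(G)$ solves Eq.~\eqref{eq:sld}, and
\begin{equation}
I(\rho)=\sum_{i,j}w_{ij}\,,\quad w_{ij}=2(\lambda_i+\lambda_j)\varphi(\lambda_i,\lambda_j)^2|G_{ij}|^2.
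\end{equation}

The TQFI $\IC_*^{(m)}$ equals $\sum_{i,j\le m}w_{ij}$ for $m<r$, and equals $I(\rho)$ for $m=r$~\cite{Sone21}. Its error is not controlled by the discarded weight. For example, the qubit state $(1-p)\dya++p\dya-$ with $0<p<1/2$ and $G=\sigma_z$ has $t_1=p$ and $I=4(1-2p)^2$, whereas $\IC_*^{(1)}=0$. We will therefore compare our bound with the larger quantity
\begin{equation}\label{eq:Im}
I^{[m]}=\sum_{\min(i,j)\le m}w_{ij}\,,\qquad\IC_*^{(m)}\le I^{[m]}\le I(\rho)\,.
\end{equation}

Now take a test system, labeled $0$, and $n$ program systems, labeled $1,\dots,n$. Let $S_{kl}$ swap systems $k$ and $l$, and set
\begin{equation}
X=\sum_{k=1}^nS_{0k}\,.
\end{equation}
This is a Jucys--Murphy element of the symmetric group. On systems of dimension $q$, its eigenvalues are contents of boxes in Young diagrams with $n+1$ boxes and at most $q$ rows~\cite{OV96}. In particular, they are integers in $[-n,n]$, and
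\begin{equation}\label{eq:content}
X\ge1-q\,.
\end{equation}
Let $\mu_i$ be the distribution of $X$ in the state $\dya i\otimes\rho^{\otimes n}$. Since $\langle S_{0k}\rangle=\lambda_i$ and $\langle S_{0k}S_{0l}\rangle=\lambda_i^2$ for $k\ne l$, it has
\begin{equation}\label{eq:moments}
\text{mean }a_i:=n\lambda_i\,,\qquad\text{variance }n(1-\lambda_i^2)\le n\,.
\end{equation}
Hence $X$ acts on the test system roughly as $n\rho$ does.

\section{Programmed Quantum Fisher Information}\label{sec:pqfi}

\subsection{Definition of the PQFI}

We insert $X$ in place of $\rho$ in the formula for the SLD. From now on, $G$ and $J$ act on the test system.

\begin{definition}[Programmed quantum Fisher information]
For $n\ge1$ and $\tau\ge0$, let $A=\sqrt{X^2+\tau^2}$ and
\begin{equation}
L=2\ii\Lambda_A(G)\,,\qquad K=2\ii[G,L]-L^2\,.
\end{equation}
The PQFI is
\begin{equation}
\IC_{n,\tau}(\rho)=\Tr\big[K\rho^{\otimes(n+1)}\big]\,.
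\end{equation}
We write $\IC_n$ for $\IC_{n,0}$.
\end{definition}

Both $L$ and $K$ are Hermitian, and neither depends on $\rho$. The parameter $\tau$ is needed only in Theorem~\ref{thm:tqfi}.

\subsection{PQFI as a lower bound}

The gap to the QFI is exactly the mean squared error of the programmed SLD.

\begin{lemma}\label{lem:bound}
Define $D=\Tr_0[(\rho\otimes\id)(L-J)^2]$, a positive semidefinite operator on the program. Then $\Tr_0[(\rho\otimes\id)K]=I(\rho)-D$. In particular,
\begin{equation}
\Delta:=I(\rho)-\IC_{n,\tau}(\rho)=\Tr[D\rho^{\otimes n}]\ge0\,.
\end{equation}
\end{lemma}

\begin{theorem}\label{thm:gap}
For every state and all $n,m\ge1$,
\begin{equation}
0\le I(\rho)-\IC_n(\rho)\le720\,\frac{m^2}{n}+64\,t_m\,.
\end{equation}
\end{theorem}

The bound thus selects the best truncation level by itself. For rank $r$ the gap is $O(r^2/n)$, however small or degenerate the nonzero eigenvalues are. The variance in Eq.~\eqref{eq:moments} is too crude to give this rate, because it is dominated by rare large values of $X$. The key step is Proposition~\ref{prop:conc}, which shows that for rank $r$ the typical fluctuations of $X$ around $a_i\ge r$ are only $O(\sqrt{ra_i})$.

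When $t_m$ is large, Theorem~\ref{thm:gap} says little, but the TQFI may still be informative. A positive $\tau$ covers this case.

\begin{theorem}\label{thm:tqfi}
Let $\tau=(n^2/m)^{1/3}$. For every state,
\begin{equation}
I^{[m]}-20\Big(\frac{m^2}{n}\Big)^{1/3}\le\IC_{n,\tau}(\rho)\le I(\rho)\,.
\end{equation}
\end{theorem}

By Eq.~\eqref{eq:Im}, a program of $O(m^2/\eps^3)$ copies therefore gives a lower bound that is at least $\IC_*^{(m)}-\eps$, with no assumption on the spectrum. Appendix~\ref{app:measure} shows that $\|K\|=O(\log^2(2n))$, so $O(\eps^{-2}\log^4(2n))$ measurements of $K$ determine this bound to error $\eps$.

\subsection{Computation of the PQFI}

Using a fresh program for each measurement of $K$ is wasteful. Instead, we let $n$ test systems share one program of $n$ systems, and measure once the observable
\begin{equation}
\overline K=\frac1n\sum_{k=1}^nK^{(k)}\,,
\end{equation}
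where $K^{(k)}$ acts on the $k$th test system and the program. Let $\widehat I$ be the outcome on $\rho^{\otimes2n}$. Its mean is $\IC_{n,\tau}(\rho)$.

\begin{theorem}\label{thm:measure}
Let $\beta=10+4\log_2(n+1)$, and for $\eps>0$ let $\zeta=(8+\beta\sqrt\eps)/(\eps\sqrt n)$. For every state and every $\tau\ge0$,
\begin{align}
\Pr\big[\widehat I\ge I(\rho)+\eps\big]&\le\zeta^2\,,\label{eq:upper}\\
\Pr\big[|\widehat I-I(\rho)|\ge\eps\big]&\le4\Delta/\eps+2\zeta^2\,.\label{eq:twosided}
\end{align}
For $\tau=0$, Eq.~\eqref{eq:main} holds with probability at least $0.9$.
\end{theorem}

Consequently,
\begin{equation}\label{eq:copies}
O\Big(\frac{m^2}{\eps}+\frac1{\eps^2}\Big)
\end{equation}
copies estimate the QFI to error $\eps$ whenever $t_m\le\eps/(3C)$. Taking the median of $O(\log(1/\delta))$ runs lowers the failure probability to $\delta$. Equation~\eqref{eq:upper} involves neither $\Delta$ nor the rank. So even if the probe is much more mixed than expected, $\widehat I-C/\sqrt n$ remains a valid lower confidence bound, as entanglement certification requires.

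The measurement is also efficient. A block encoding of $G$ is a unitary $U_G$ on the system and ancillas with $\bra0U_G\ket0=G$.

\begin{lemma}\label{lem:circuit}
Given controlled access to $U_G$ and $U_G^\dagger$, the observable $\overline K$ can be measured to precision $n^{-1/2}$, with failure probability $0.01$, using $\poly(n,\log d)$ gates and calls to $U_G^{\pm1}$. No further copies of $\rho$ are used.
\end{lemma}

\subsection{Optimality of the PQFI}

No protocol does much better than Eq.~\eqref{eq:copies}, whether or not it is based on a lower bound.

\begin{theorem}\label{thm:lower}
There are constants $c,\eps_1>0$ with the following property. For all $d\ge r\ge3$ there is a generator with $\|G\|=1$ such that, for $\eps\le\eps_1$, any protocol that estimates the QFI of all states of rank at most $r$ to error $\eps$ with probability $2/3$ needs at least
\begin{equation}
c\Big(\frac{r^2}{\eps\log^4r}+\frac1{\eps^2}\Big)
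\end{equation}
copies.
\end{theorem}

The PQFI is therefore optimal up to a factor $O(\log^4r)$ at every accuracy $\eps\le\eps_1$, and up to a constant factor once $\eps\le1/r^2$.

\section{Conclusion}\label{sec:conclusion}

We have given a lower bound on the QFI whose error is controlled by the discarded spectral weight, which matches or exceeds the TQFI up to a vanishing error, and which can be measured without diagonalizing the probe. It shows that the copy complexity of the QFI is $r^2/\eps+1/\eps^2$ up to logarithmic factors in $r$.

The result has limits. The measurement acts jointly on $2n$ copies, so it is more demanding than randomized measurements, and our constants are not optimized. We do not claim that the PQFI shares the convexity or monotonicity of the TQFI. Nor do we claim that it is closer to the QFI than a Krylov bound built from moments of the same degree; its advantage is the guarantee on the total number of copies. The factor $\log^4r$ remains open. Polynomial approximation saves logarithmic factors for the entropy and the trace distance~\cite{CGW26a,CGW26b}, and it may do so here as well.

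\onecolumngrid
\appendix

\section{Proof of Lemma~\ref{lem:bound}}

Let $E(Y)=\Tr_0[(\rho\otimes\id)Y]$. This map is positive, so $D\ge0$. The partial trace is cyclic with respect to operators that act only on system $0$. Together with Eq.~\eqref{eq:sld}, this gives
\begin{equation}
E(2\ii[G,L])=\Tr_0\big[2\ii[\rho,G]L\big]=\Tr_0[(J\rho+\rho J)L]=E(LJ+JL)\,.
\end{equation}
Hence $E(K)=E(J^2)-E((L-J)^2)=I(\rho)-D$. Taking the expectation in $\rho^{\otimes n}$ gives the formula for $\Delta$. \qed

\section{Concentration of the sum of swaps}

We first prove a quantum analog of the inequality
\begin{equation}\label{eq:binom}
\EE\frac1{N+1}=\frac{1-(1-p)^{n+1}}{(n+1)p}\le\frac1{(n+1)p}\,,\qquad N\sim\mathrm{Bin}(n,p)\,.
\end{equation}

\begin{proposition}\label{prop:inverse}
Let $\sigma=\sum_i\sigma_i\dya i$ be a state on $\mathbb C^q$, let $N\ge0$, and let $X_N=\sum_{k=1}^NS_{0k}$. Then
\begin{equation}
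\sigma_i\,\Tr\big[(\dya i\otimes\sigma^{\otimes N})(q+X_N)^{-1}\big]\le\frac1{N+1}\,.
\end{equation}
\end{proposition}

\begin{proof}
Work with $M=N+1$ program systems. For $1\le k\le M$ let $Y_k=\sum_{l\ne k}S_{kl}$, where $l$ runs over the program, and let $F=\sum_k(q+Y_k)^{-1}$. Each $Y_k$ is a relabeling of $X_N$, so the inverses exist by Eq.~\eqref{eq:content}. The operator $X_M$ commutes with all permutations of the program, and hence with $F$. Since $S_{0l}S_{0k}=S_{0k}S_{kl}$ for $l\neq k$, we have
\begin{equation}\label{eq:hecke}
X_MS_{0k}=S_{0k}Y_k+\id\,.
\end{equation}

We claim that $F\le q$. (This is related to Kerov's formulas for transition measures~\cite{Kerov93}, but we prove it directly.) Enlarge each system by one orthogonal vector $\ket*$. In dimension $q+1$, Eq.~\eqref{eq:content} gives $q+X_M\ge0$. For $v_0,\dots,v_M\in(\mathbb C^q)^{\otimes M}$, put $u=\ket*v_0+\sum_kS_{0k}\ket*v_k$. These $M+1$ terms have $\ket*$ in different positions, so Eq.~\eqref{eq:hecke} gives
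\begin{equation}
0\le\langle u,(q+X_M)u\rangle=q\|v_0\|^2+\sum_{k=1}^M\Big(2\,\mathrm{Re}\langle v_0,v_k\rangle+\langle v_k,(q+Y_k)v_k\rangle\Big)\,.
\end{equation}
The choice $v_k=-(q+Y_k)^{-1}v_0$ proves the claim.

Return to dimension $q$. Add $qS_{0k}$ to Eq.~\eqref{eq:hecke}, multiply by $(q+X_M)^{-1}$ on the left and by $(q+Y_k)^{-1}$ on the right, and sum over $k$. We obtain
\begin{equation}
\sum_{k=1}^MS_{0k}(q+Y_k)^{-1}=(q+X_M)^{-1}(X_M+F)=\id-(q+X_M)^{-1}(q-F)\le\id\,,
\end{equation}
because a product of commuting positive operators is positive. Now take the expectation in $\dya i\otimes\sigma^{\otimes M}$. Since $\Tr_0[\dya i_0S_{0k}]=\dya i_k$, each of the $M$ terms on the left equals $\sigma_i\Tr[(\dya i\otimes\sigma^{\otimes N})(q+X_N)^{-1}]$.
\end{proof}

\begin{proposition}\label{prop:conc}
For $1\le m\le d$, every $i$, and every $b>0$ with $b\ge a_i$,
\begin{equation}
\int\min\Big\{1,\frac{(x-a_i)^2}{b^2}\Big\}\,d\mu_i(x)\le\eta(b):=10\Big(\frac{m+1}b+\frac{nt_m}{b^2}\Big)\,.
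\end{equation}
\end{proposition}

\begin{proof}
Let $Q$ project onto the span of $\ket1,\dots,\ket m$ and $\ket i$, and let $q\le m+1$ be its rank. We may assume $q\le b$, since otherwise $\eta(b)>1$. Put $a=a_i$, $p=\Tr[Q\rho]\ge1-t_m$, and $\sigma=Q\rho Q/p$. The program is a mixture in which each system is independently in the state $\sigma$ with probability $p$, and is otherwise in a state supported on $\ker Q$.

Condition on the set $\Gamma$ of program systems in the state $\sigma$, and let $N=|\Gamma|$. Let $\Psi$ purify the conditional state, with the test system in $\ket i$. Then $\Psi$ lies in the subspace $\VC$ in which system $0$ and the systems in $\Gamma$ are in the range of $Q$, and the other program systems are in $\ker Q$. Write
\begin{equation}
X=W-q+X'\,,\qquad W=q+\sum_{k\in\Gamma}S_{0k}\,,\qquad X'=\sum_{k\notin\Gamma}S_{0k}\,.
\end{equation}
The operator $W$ preserves $\VC$, and $W\ge1$ there by Eq.~\eqref{eq:content}. For $v\in\VC$, the vectors $S_{0k}v$ with $k\notin\Gamma$ are mutually orthogonal, so $\|X'v\|=\sqrt{n-N}\,\|v\|$.

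Let $\chi=\langle\Psi,(W-a)^2W^{-1}\Psi\rangle=\langle W\rangle-2a+a^2\langle W^{-1}\rangle$. We have $\langle W\rangle=q+N\lambda_i/p$, whose average over $\Gamma$ is $q+a$. If $\lambda_i>0$, Proposition~\ref{prop:inverse} and Eq.~\eqref{eq:binom} bound the average of $\langle W^{-1}\rangle$ by $1/((n+1)\lambda_i)\le1/a$. If $\lambda_i=0$, then $a=0$. In both cases
\begin{equation}\label{eq:chi}
\EE_\Gamma\,\chi\le q\,.
\end{equation}

Split $\Psi=\Psi_1+\Psi_2$ according to the spectral subspaces $W\le2b$ and $W>2b$ of $\VC$. The quantity $2(w-a)^2/(bw)$ is at least $(w-a)^2/b^2$ for $0<w\le2b$. It is at least $1$ for $w>2b$, since then $w-a\ge w/2$. Therefore $\|\Psi_2\|^2+\|(W-a)\Psi_1\|^2/b^2\le2\chi/b$. With $u(x)=\min\{1,|x-a|/b\}$, it follows that
\begin{equation}
\|u(X)\Psi\|\le\|\Psi_2\|+\frac{\|(X-a)\Psi_1\|}b\le\|\Psi_2\|+\frac{\|(W-a)\Psi_1\|}b+\frac{q+\sqrt{n-N}}b\le2\sqrt{\frac\chi b}+\frac qb+\frac{\sqrt{n-N}}b\,.
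\end{equation}
Take the root mean square over $\Gamma$. By Minkowski's inequality, Eq.~\eqref{eq:chi}, $\EE(n-N)\le nt_m$, and $q\le b$,
\begin{equation}
\Big(\int u^2\,d\mu_i\Big)^{1/2}\le3\sqrt{\frac qb}+\frac{\sqrt{nt_m}}b\,.
\end{equation}
The Cauchy--Schwarz inequality completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:gap}}\label{app:gap}

\emph{Decomposition of the gap.} For now let $\tau\ge0$ be arbitrary. Let $\Pi_x$ be the spectral projectors of $X$, and put $\Phi(x,y)=\varphi(\sqrt{x^2+\tau^2},\sqrt{y^2+\tau^2})$, so that $\Lambda_A(Y)=\sum_{x,y}\Phi(x,y)\Pi_xY\Pi_y$. The state $R=\rho^{\otimes(n+1)}$ commutes with $X$, and by Lemma~\ref{lem:bound},
\begin{equation}
\Delta=4\big\|(\Lambda_A(G)-\Lambda_\rho(G))R^{1/2}\big\|_2^2\,,
\end{equation}
where $\|\cdot\|_2$ is the Hilbert--Schmidt norm. Define
\begin{equation}
\Xi_{ij}=\ket i\!\bra j\otimes(\rho^{\otimes n})^{1/2}\,,\qquad\Xi=\sum_jG_{jj}\sqrt{\lambda_j}\,\Xi_{jj}\,,\qquad\nu_{ij}(x,y)=\|\Pi_x\Xi_{ij}\Pi_y\|_2^2\,.
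\end{equation}
Then $\nu_{ij}$ is a probability distribution with marginals $\mu_i$ and $\mu_j$, and
\begin{equation}
(\Lambda_A(G)-\Lambda_\rho(G))R^{1/2}=\Lambda_A(\Xi)+\sum_{i\ne j}G_{ij}\sqrt{\lambda_j}\,\big(\Lambda_A(\Xi_{ij})-\varphi(a_i,a_j)\Xi_{ij}\big)\,.
\end{equation}
For any diagonal unitary $U=\sum_ju_j\dya j$, the operator $U^{\otimes(n+1)}$ commutes with $X$ and $R$. Conjugation by it fixes $\Lambda_A(\Xi)$ and multiplies the $(i,j)$ term by $u_i\bar u_j$. These characters are distinct and nontrivial, so all the terms are mutually orthogonal. Hence
\begin{equation}\label{eq:decomp}
\Delta=4\|\Lambda_A(\Xi)\|_2^2+4\sum_{i\ne j}|G_{ij}|^2\lambda_j\,e_{ij}\,,\qquad e_{ij}=\EE_{\nu_{ij}}\big(\Phi(x,y)-\varphi(a_i,a_j)\big)^2\,.
\end{equation}

\emph{Two properties of $\varphi$.} For $x,y,a,a'\ge0$ with $a+a'>0$,
\begin{equation}\label{eq:lip}
|\varphi(x,y)-\varphi(a,a')|\le\frac{2\max\{|x-a|,|y-a'|\}}{a+a'}\,.
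\end{equation}
This is clear for $x=y=0$. Otherwise, the difference equals $2[x(a'-y)+y(x-a)]/[(x+y)(a+a')]$.

Next, for $x>0$ let $f_x(s)=\sqrt{2x}\,e^{-xs}$, a unit vector in the real space $L^2(0,\infty)$. Let $f_0$ be an additional unit vector orthogonal to that space. Then for all $x,y\ge0$,
\begin{equation}\label{eq:gram}
\langle f_x,f_y\rangle=\sqrt{1-\varphi(x,y)^2}\,,\qquad\varphi(x,y)^2\le\|f_x-f_y\|^2\le2\varphi(x,y)^2\,.
\end{equation}

\emph{Off-diagonal terms.} Now set $\tau=0$, so that $\Phi(x,y)=\varphi(|x|,|y|)$. We may assume $m\le d$. Let $\lambda_j>0$ and $b=\max\{a_i,a_j\}$. Since $\big||x|-a\big|\le|x-a|$ for $a\ge0$, Eq.~\eqref{eq:lip} and $|\varphi|\le1$ give
\begin{equation}
\big(\Phi(x,y)-\varphi(a_i,a_j)\big)^2\le4\min\Big\{1,\frac{(x-a_i)^2}{b^2}\Big\}+4\min\Big\{1,\frac{(y-a_j)^2}{b^2}\Big\}\,.
\end{equation}
By Proposition~\ref{prop:conc}, $e_{ij}\le8\min\{1,\eta(b)\}$. Moreover,
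\begin{equation}
\frac bn\min\{1,\eta(b)\}\le\frac{10(m+1)}n+\min\Big\{\frac bn,\frac{10t_m}b\Big\}\le\kappa:=\frac{10(m+1)}n+\sqrt{\frac{10t_m}n}\,.
\end{equation}
As $\lambda_j\le b/n$, we conclude that $\lambda_je_{ij}\le8\min\{\lambda_j,\kappa\}$.

\emph{Diagonal term.} Let $B=n\rho\otimes\id$. Let $f^\alpha(x)$ be the real coordinates of $f_x$ in an orthonormal basis for the span of the finitely many vectors that occur below. The operator $\Xi$ is Hermitian and commutes with $B$, so Eq.~\eqref{eq:gram} gives
\begin{equation}\label{eq:comm}
\|\Lambda_A(\Xi)\|_2^2\le\sum_\alpha\big\|[f^\alpha(A),\Xi]\big\|_2^2=\sum_\alpha\big\|[f^\alpha(A)-f^\alpha(B),\Xi]\big\|_2^2\le4\sum_\alpha\big\|(f^\alpha(A)-f^\alpha(B))\Xi\big\|_2^2\,.
\end{equation}
The operators $(f^\alpha(A)-f^\alpha(a_j))\Xi_{jj}$ are orthogonal for different $j$, because their right supports are. The last expression is therefore
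\begin{equation}
4\sum_jG_{jj}^2\lambda_j\int\|f_{|x|}-f_{a_j}\|^2\,d\mu_j\le8\sum_jG_{jj}^2\lambda_j\int\varphi(|x|,a_j)^2\,d\mu_j\le8\sum_jG_{jj}^2\min\{\lambda_j,\kappa\}\,.
\end{equation}
In the final step we used $|\varphi(|x|,a_j)|\le\min\{1,|x-a_j|/a_j\}$ and Proposition~\ref{prop:conc} with $b=a_j$, for $\lambda_j>0$.

\emph{Summation.} Since $\sum_i|G_{ij}|^2\le1$, Eq.~\eqref{eq:decomp} gives
\begin{equation}
\Delta\le32\sum_j\min\{\lambda_j,\kappa\}\le32(m\kappa+t_m)\,.
\end{equation}
Finally, $m\kappa\le20m^2/n+\sqrt{10m^2t_m/n}\le22.5\,m^2/n+t_m$, which proves the theorem. \qed

\section{Proof of Theorem~\ref{thm:tqfi}}

We use Eq.~\eqref{eq:decomp} with $\tau>0$. Write $\Phi(x,y)=\tanh(\ell(x)-\ell(y))$ with $\ell(x)=\frac14\ln(x^2+\tau^2)$, and note that $|\ell'|\le1/(4\tau)$ and $|\ell''|\le1/(2\tau^2)$.

For $i\ne j$, let $z=\ell(x)-\ell(y)$ with $(x,y)$ drawn from $\nu_{ij}$, and let $z_0=\ell(a_i)-\ell(a_j)$. By Eq.~\eqref{eq:moments},
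\begin{equation}
|\EE z-z_0|\le\frac n{2\tau^2}\,,\qquad\EE(z-z_0)^2\le\frac n{4\tau^2}\,.
\end{equation}
The function $g(z)=(\tanh z-\varphi(a_i,a_j))^2$ has $|g'|\le4$ and $|g''|\le6$. Taylor's theorem then gives
\begin{equation}
e_{ij}\le\gamma_{ij}^2+\frac{3n}{\tau^2}\,,\qquad\gamma_{ij}=\Phi(a_i,a_j)-\varphi(a_i,a_j)\,.
\end{equation}
For the diagonal term we use $|\Phi(x,y)|\le|x-y|/(4\tau)$ and argue as in Eq.~\eqref{eq:comm}:
\begin{equation}
\|\Lambda_A(\Xi)\|_2^2\le\frac{\|[X,\Xi]\|_2^2}{16\tau^2}\le\frac{\|(X-B)\Xi\|_2^2}{4\tau^2}\le\frac n{4\tau^2}\sum_jG_{jj}^2\lambda_j\,.
\end{equation}
Inserting both estimates in Eq.~\eqref{eq:decomp} and symmetrizing in $i$ and $j$, we find
\begin{equation}\label{eq:taugap}
\Delta\le2\sum_{i,j}(\lambda_i+\lambda_j)\gamma_{ij}^2|G_{ij}|^2+\frac{12n}{\tau^2}\,.
\end{equation}

The map $a\mapsto\sqrt{a^2+\tau^2}$ moves ratios toward $1$, so $\Phi(a_i,a_j)$ lies between $0$ and $\varphi(a_i,a_j)$. Thus $|\gamma_{ij}|\le|\varphi(a_i,a_j)|\le1$, and the pairs with $i,j>m$ contribute at most $I(\rho)-I^{[m]}$ to Eq.~\eqref{eq:taugap}. For the other pairs, Eq.~\eqref{eq:lip} gives $(a_i+a_j)|\gamma_{ij}|\le2\tau$, and hence $(\lambda_i+\lambda_j)\gamma_{ij}^2\le2\tau/n$. Since $\sum_{\min(i,j)\le m}|G_{ij}|^2\le2m$, we obtain
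\begin{equation}
\IC_{n,\tau}(\rho)\ge I^{[m]}-\frac{8m\tau}n-\frac{12n}{\tau^2}\,.
\end{equation}
Setting $\tau=(n^2/m)^{1/3}$ proves the first inequality of the theorem. The second is Lemma~\ref{lem:bound}. \qed

\section{Proof of Theorem~\ref{thm:measure}}\label{app:measure}

\emph{A norm bound.} Let $T=G+\Lambda_A(G)$. Expanding the products shows that
\begin{equation}\label{eq:KT}
K=4(G^2-2GT+T^2)\,.
\end{equation}
We claim that $\|T\|\le2+2\log_2(n+1)$, which also gives $\|K\|=O(\log^2(2n))$. The argument is the usual one for triangular truncation~\cite{KP70}. With $P_x$ the spectral projectors of $A$, we have
\begin{equation}
T=\int_0^2ds\sum_{x,y\,:\,1+\varphi(x,y)>s}P_xGP_y\,.
\end{equation}
The operator $A$ has at most $n+1$ distinct eigenvalues, and $\varphi(x,y)$ is nonincreasing in $y$. For fixed $s$ and $x$, the admissible $y$ therefore form an initial segment of the ordered eigenvalues. Use the binary expansion of its length to split this segment into aligned dyadic blocks of distinct sizes. For a fixed size, each $x$ uses at most one block. The corresponding terms thus sum to $\sum_\alpha Q_\alpha GQ'_\alpha$, where the $Q_\alpha$ are mutually orthogonal projectors, and so are the $Q'_\alpha$. Such a sum has norm at most $\|G\|$. There are at most $1+\log_2(n+1)$ sizes, which proves the claim.

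\emph{One test system.} Let $\psi=\sum_j\sqrt{\lambda_j}\ket j\ket j_E$ purify the test system, and let $T_0=G+\Lambda_\rho(G)$. Define $h$ by $h_{ij}=\langle f_{\lambda_i},f_{\lambda_j}\rangle G_{ij}$, with $f$ as in Eq.~\eqref{eq:gram}. This is the optimal environment operator in the purification formula for the QFI~\cite{Escher11,Aug16}. It is the entrywise product of $G$ with a Gram matrix of unit vectors, so it is Hermitian and $\|h\|\le1$. Comparing matrix elements gives $T_0\rho^{1/2}=\rho^{1/2}h$. Equivalently, $T_0\psi=h_E\psi$, where $h_E$ is the transpose of $h$ acting on $E$.

Let $v$ be any vector of the program and a reference system, and put $\Psi=\psi\otimes v$ and $Z=T-T_0=(L-J)/(2\ii)$. Then $\|Z\Psi\|=\|D^{1/2}v\|/2$. Since $h_E$ commutes with $T$ and $G$,
\begin{equation}
T\Psi=h_E\Psi+Z\Psi\,,\qquad T^2\Psi=h_E^2\Psi+(h_E+T)Z\Psi\,.
\end{equation}
Equation~\eqref{eq:KT} now gives
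\begin{equation}
K\Psi=4(G-h_E)^2\Psi+4(T+h_E-2G)Z\Psi\,.
\end{equation}
We have $\|4(G-h_E)^2-8\|\le8$ and $2(\|T\|+3)\le\beta$. Therefore
\begin{equation}\label{eq:single}
\big\|(\id-\dya\psi)K\Psi\big\|\le8\|v\|+\beta\|D^{1/2}v\|\,.
\end{equation}

\emph{All test systems.} Define the isometry $Vv=\psi^{\otimes n}\otimes v$ and the observable $H=I(\rho)-\overline K$. Lemma~\ref{lem:bound} says that $\bra\psi K\ket\psi=I(\rho)-D$. Hence
\begin{equation}\label{eq:intertwine}
HV=VD-\NC\,,\qquad\NC=\frac1n\sum_{k=1}^n(\id-\dya\psi)_k\,K^{(k)}V\,.
\end{equation}
In the $k$th term of $\NC v$, the $k$th purified test system is orthogonal to $\psi$ and all the others are in $\psi$. The terms are thus mutually orthogonal, and Eq.~\eqref{eq:single} gives
\begin{equation}\label{eq:noise}
\|\NC v\|\le\frac{8\|v\|+\beta\|D^{1/2}v\|}{\sqrt n}\,.
\end{equation}

\emph{Upper tail.} Let $\Pi$ be the spectral projector for $H\le-\eps$. We use the integral solution of a Sylvester equation~\cite{Bhatia}. By Eq.~\eqref{eq:intertwine}, the derivative of $e^{sH}\Pi Ve^{-sD}$ is $-e^{sH}\Pi\NC e^{-sD}$, so
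\begin{equation}
\Pi V=\int_0^\infty e^{sH}\Pi\,\NC e^{-sD}\,ds\,.
\end{equation}
Since $D\ge0$, we have $\|e^{-sD}\|\le1$ and $\|D^{1/2}e^{-sD}\|\le(2es)^{-1/2}$. With Eq.~\eqref{eq:noise},
\begin{equation}
\|\Pi V\|\le\frac1{\sqrt n}\int_0^\infty e^{-\eps s}\Big(8+\frac\beta{\sqrt{2es}}\Big)ds\le\frac1{\sqrt n}\Big(\frac8\eps+\frac\beta{\sqrt\eps}\Big)=\zeta\,.
\end{equation}
If $v$ purifies $\rho^{\otimes n}$, the probability in Eq.~\eqref{eq:upper} is $\|\Pi Vv\|^2\le\zeta^2$.

\emph{Both tails.} Let $\Pi'$ be the spectral projector for $|H|\ge\eps$. Split the same purification as $v=v_1+v_2$, according to $D\le\eps$ and $D>\eps$. Then
\begin{equation}
\|v_2\|^2+\frac{\|Dv_1\|^2}{\eps^2}\le\frac{\langle v,Dv\rangle}\eps=\frac\Delta\eps\,,
\end{equation}
and Eq.~\eqref{eq:noise} gives $\|\NC v_1\|\le\eps\zeta$. Therefore
\begin{equation}
\|\Pi'Vv\|\le\|v_2\|+\frac{\|HVv_1\|}\eps\le\|v_2\|+\frac{\|Dv_1\|}\eps+\zeta\le\sqrt{\frac{2\Delta}\eps}+\zeta\,.
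\end{equation}
Squaring gives Eq.~\eqref{eq:twosided}.

Finally, $\beta n^{-1/4}$ is bounded, so there is a universal $c_0$ such that $\zeta\le0.1$ whenever $\eps\ge c_0/\sqrt n$. Apply Eq.~\eqref{eq:upper} with $\eps=c_0/\sqrt n$, and Eq.~\eqref{eq:twosided} with $\eps=100\Delta+c_0/\sqrt n$. The total failure probability is at most $0.07$. Bounding $\Delta$ by Theorem~\ref{thm:gap} gives Eq.~\eqref{eq:main}. \qed

\section{Proof of Lemma~\ref{lem:circuit}}

Let $\omega=2\pi/(2n+1)$. On the integers $-n\le x,y\le n$, expand $\Phi$ in a discrete Fourier series, $\Phi(x,y)=\sum_{k,l=0}^{2n}c_{kl}e^{\ii\omega(kx+ly)}$. The coefficients are classically computable in polynomial time. As $|\Phi|\le1$, Parseval's identity gives $\sum|c_{kl}|^2\le1$, and hence $\sum|c_{kl}|\le2n+1$. Since $X$ has integer spectrum in $[-n,n]$,
\begin{equation}
L=2\ii\sum_{k,l}c_{kl}\,e^{\ii\omega kX}\,G\,e^{\ii\omega lX}\,.
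\end{equation}
The operator $X$ is a sum of $n$ swaps, each costing $O(\log d)$ gates. Hamiltonian simulation~\cite{GSLW19} therefore implements each exponential to inverse polynomial error with $\poly(n,\log d)$ gates. Linear combinations and products of block encodings~\cite{GSLW19} then give a block encoding of $\overline K$ with normalization $O(n^2)$.

A second Hamiltonian simulation, followed by phase estimation, measures $\overline K$ to precision $n^{-1/2}$ with $\poly(n)$ uses of this block encoding. Choosing all implementation errors inverse polynomially small keeps the failure probability below $0.01$. The circuit involves no postselection and acts only on the $2n$ given copies and on ancillas. Its errors are absorbed by the constant and the probability in Eq.~\eqref{eq:main}. \qed

\section{Proof of Theorem~\ref{thm:lower}}

We use the following case of Wang's lower bound for trace distance estimation~\cite{Wang26} (see also Sec.~1.1 of Ref.~\cite{CGW26b}). There is a constant $\eps_0>0$ such that, for all large $q$, estimating $\frac12\|\sigma-\id/q\|_1$ to error $\eps_0$ with probability $2/3$ requires $\Omega(q^2/\log^4q)$ copies of an unknown state $\sigma$ on $\mathbb C^q$.

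Let $q=\lfloor(r-1)/2\rfloor$. Take $G=\sigma_x\otimes\id$ on a subspace $\mathbb C^2\otimes\mathbb C^q$ and $G=0$ on its complement, which contains a unit vector $\ket\perp$. Suppose that a protocol estimates the QFI to error $\eps$ with $N$ copies.

\emph{The term $1/\eps^2$.} Let $\ket{g_\pm}$ be eigenvectors of $G$ with eigenvalues $\pm1$. The pure state $\cos\alpha\ket{g_+}+\sin\alpha\ket{g_-}$ has QFI $4\sin^22\alpha$. For small $\eps$, the values at $\alpha=\pi/8$ and $\alpha=\pi/8+\eps$ differ by more than $2\eps$, so the protocol distinguishes these two states. Their overlap is $\cos\eps$, and hence $N=\Omega(1/\eps^2)$. This proves the theorem for bounded $r$, so we now assume that $r$ is large.

\emph{The term in $r$.} For $s>0$ and $0<p\le1$, consider
\begin{equation}
\rho_s=(1-p)\dya\perp+\frac p{1+s}\Big(\dya0\otimes\sigma+s\,\dya1\otimes\frac\id q\Big)\,.
\end{equation}
This state has rank at most $r$, and preparing a copy of it consumes a copy of $\sigma$ with probability at most $p$. Let $x_1,\dots,x_q$ be the eigenvalues of $q\sigma$, whose average is $1$. Then
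\begin{equation}\label{eq:stieltjes}
I(\rho_s)=\frac{4p}{1+s}\cdot\frac1q\sum_i\frac{(x_i-s)^2}{x_i+s}=\frac{4p}{1+s}\big(1-3s+4s^2M(s)\big)\,,\qquad M(s)=\frac1q\sum_i\frac1{x_i+s}\,.
\end{equation}
On the other hand, $\frac12\|\sigma-\id/q\|_1=\frac1q\sum_i\max\{1-x_i,0\}$.

Consider the closed span of the functions $1/(x+s)$, $s>0$, among continuous functions on $[0,\infty)$ that vanish at infinity. By partial fractions it is an algebra. It separates points and has no common zero, so by the Stone--Weierstrass theorem it is the whole space. Hence there are $c_1,\dots,c_k$ and $s_1,\dots,s_k$, depending only on $\eps_0$, with
\begin{equation}
\sup_{x\ge0}\Big|\max\{1-x,0\}-\sum_{l=1}^k\frac{c_l}{x+s_l}\Big|\le\frac{\eps_0}2\,.
\end{equation}
Thus $\sum_lc_lM(s_l)$ is within $\eps_0/2$ of the trace distance.

By Eq.~\eqref{eq:stieltjes}, estimates of the $I(\rho_{s_l})$ with error $\eps$ determine this sum with error at most $C_1\eps/p$, for a constant $C_1$. Set $p=2C_1\eps/\eps_0$, which is at most $1$ for small $\eps$. By taking medians, a constant number of runs of the protocol yields all $k$ estimates with probability at least $0.9$. These runs consume $O(pN)$ copies of $\sigma$ on average. Abort if they need more than ten times this bound, which by Markov's inequality happens with probability at most $0.1$.

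We have estimated the trace distance to error $\eps_0$, with probability at least $0.8$, from $O(\eps N)$ copies of $\sigma$. Therefore $N=\Omega(r^2/(\eps\log^4r))$. Averaging the two lower bounds on $N$ completes the proof. \qed

\end{document}
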